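\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\M{\mathfrak M}
\def\1{{\bf 1}}

\begin{document}
\title{Almost twin primes and the Waring--Goldbach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $k\geq2$ and $s\geq\min\{2^k+1,\,(4k-2)\log k+k+3\}$. We show that every large integer satisfying the natural congruence conditions is a sum of $s$ $k$th powers of Chen primes. The same holds for primes that begin a string of $m$ primes in an interval of bounded length.
\end{abstract}
\maketitle

\section{Introduction}

Write $\cP$ for the set of primes, and put
\begin{align*}
\cC&=\{p\in\cP:\ p+2\text{ is a prime or a product of two primes}\},\\
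\cB(m,H)&=\{p\in\cP:\ [p,p+H]\text{ contains at least }m\text{ primes}\}.
\end{align*}
These sets are the two usual substitutes for the twin primes. Chen \cite{Ch} proved that $\cC$ is infinite, and its elements are called Chen primes. After the work of Zhang \cite{Zh} on $m=2$, Maynard \cite{May} and Tao proved that $\cB(m,H)$ is infinite when $H$ is large in terms of $m$.

The Waring--Goldbach problem asks for solutions in primes of
\begin{equation}\label{WG}
n=p_1^k+\cdots+p_s^k.
\end{equation}
If $p^\theta\,\|\,k$, let $\gamma(p)=\theta+2$ when $p=2$ and $\theta>0$, and $\gamma(p)=\theta+1$ otherwise. Put $K(k)=\prod_{(p-1)\mid k}p^{\gamma(p)}$. In 1938 Hua \cite{Hua38} solved \eqref{WG} for $s\geq2^k+1$ and all large $n\equiv s\pmod{K(k)}$. He later reduced the number of summands to $(4+o(1))k\log k$ (see \cite{Hua65}). For large $k$, Kumchev and Wooley \cite{KW16,KW17} sharpened this to $(4k-2)\log k-(2\log2-1)k-3$.

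Linear problems in almost twin primes are now well understood. Matom\"aki and Shao \cite{MS} proved the three primes theorem in $\cC$ (for odd multiples of $3$) and in $\cB(m,H)$. Bienvenu, Shao and Ter\"av\"ainen \cite{BST} treated linear systems of finite complexity, and Grimmelt and Ter\"av\"ainen \cite{GrT} obtained a power saving for the exceptional set in the binary Goldbach problem in $\cC$. Less has appeared on higher powers. In 2000 Tolev \cite{To} proved Hua's five squares theorem with every $p_i+2$ having boundedly many prime factors, and Cai and Lu \cite{CL} lowered the numbers of factors. Their results do not put all five primes in $\cC$.

We solve \eqref{WG} in both sets, in every degree. Let
$$
s_0(k)=\min\{2^k+1,\ (4k-2)\log k+k+3\}.
$$

\begin{Thm}\label{T1}
Let $k\geq2$ and $s\geq s_0(k)$. Every sufficiently large $n$ with
\begin{equation}\label{cong}
n\equiv s\pmod{K(k)},\qquad n\equiv(-1)^ks\pmod{3^{\gamma(3)}}
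\end{equation}
has a representation \eqref{WG} with $p_1,\dots,p_s\in\cC$.
\end{Thm}

\begin{Thm}\label{T2}
For all $k,m\geq2$ there is $H=H(k,m)$ with the following property. If $s\geq s_0(k)$, then every sufficiently large $n\equiv s\pmod{K(k)}$ has a representation \eqref{WG} with $p_1,\dots,p_s\in\cB(m,H)$.
\end{Thm}

For example, every large odd multiple of $9$ is a sum of nine cubes of Chen primes. The second congruence in \eqref{cong} is forced when no $p_i(p_i+2)$ is divisible by $3$, and for even $k$ it follows from the first. For $k\geq4$ we use more summands than are known to suffice for unrestricted primes; for large $k$ the excess over \cite{KW17} is $(2\log2)k+O(1)$. The thresholds for $n$ are ineffective.

For Theorem \ref{T1} we construct a minorant of the Chen primes whose Weyl sums agree, up to any power of the logarithm, with those of a nonnegative model. Such a model was used for linear phases in \cite{GrT}. The Bombieri--Vinogradov estimate with polynomial phases that we need is a variant of results of Matom\"aki \cite{Mat} and of Shao and Ter\"av\"ainen \cite{ST}. We prove it in Section 2, uniformly in the residue class. For Theorem \ref{T2} we show instead that $\cB(m,H)$ carries almost all the mass of a weight with known Weyl sums, after which inclusion--exclusion suffices.

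Sections 2 and 3 construct these weights and study their exponential sums. Section 4 contains the proofs of the theorems.

\section{The Minor Arcs}

Fix $k\geq2$. Let $X$ be large and $L=\log X$. We write $e(t)=e^{2\pi it}$, $\vartheta(x)=\1_{\cP}(x)\log x$, and $n\sim N$ for $N<n\leq2N$. The divisor function is $\tau$, and $\|t\|$ is the distance from $t$ to $\Z$. Implied constants may depend on all fixed parameters, unless subscripts indicate otherwise. Let $\varepsilon<10^{-3}$ be a positive absolute constant, to be fixed in Lemma \ref{chen}, and put
$$
z=X^{1/\log L},\qquad z_1=X^{1/8},\qquad y=X^{1/3-5\varepsilon},\qquad D=X^{1/2-3\varepsilon}.
$$
Let $\M(Q)$ be the set of $\alpha\in\R/\Z$ within $QX^{-k}$ of a fraction with denominator at most $Q$.

In this section $I\subset(X,3X]$ is an interval and $f(x)=\alpha x^k+\cdots$ is a real polynomial of degree at most $k$. We call a quantity \emph{negligible} if for each $A$ there is $B$ such that it is $O(XL^{-A})$, uniformly in $I$ and in all $f$ with $\alpha\notin\M(L^B)$.

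\begin{Lem}\label{weyl}
For each $j\geq1$ there is $C$ with the following property. Let $g(n)=\beta n^j+\cdots$ be a real polynomial of degree at most $j$, let $0<\delta\leq1/2$, and let $J$ be an interval containing at most $N$ integers, where $N\geq1$.

{\rm(i)} If $|\sum_{n\in J}e(g(n))|\geq\delta N$, then $\|q\beta\|\leq\delta^{-C}N^{-j}$ for some $1\leq q\leq\delta^{-C}$.

{\rm(ii)} If $N\geq\delta^{-C}$ and $\|g(n)\|\leq\eta\leq\delta/10$ for at least $\delta N$ integers $n\in J$, then $\|q\beta\|\leq\delta^{-C}\eta N^{-j}$ for some $1\leq q\leq\delta^{-C}$. The condition $N\geq\delta^{-C}$ may be dropped when $g(n)=\beta n^j$ and $J\subset[1,N]$.
\end{Lem}

\begin{proof}
Weyl's theorem, in the form of \cite[Proposition 4.3]{GT}, says that if $g(n)=\sum\beta_in^i$ and $|\sum_{1\leq n\leq N}e(g(n))|\geq\delta N$, then some $1\leq q\leq\delta^{-O(1)}$ satisfies $\|q\beta_i\|\leq\delta^{-O(1)}N^{-i}$ for all $i\geq1$. This gives (i) after a translation.

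In (ii) we may take $J=[1,N]$. The Erd\H os--Tur\'an inequality gives $1\leq h\ll1/\delta$ with $|\sum_{n\leq N}e(hg(n))|\gg\delta^2N$. So for some $q\leq\delta^{-O(1)}$ the polynomial $qg$ is congruent modulo $\Z[n]$ to a polynomial $g_1$ which is at most $\delta^{-O(1)}$ in modulus on $J$. For $\delta^{O(1)}N$ values of $n$, the number $g_1(n)$ is then within $q\eta$ of one and the same integer. Choose $j+1$ of these values at mutual distances at least $\delta^{O(1)}N$. Lagrange interpolation bounds the coefficient of $n^j$ in $g_1$ by $\delta^{-O(1)}\eta N^{-j}$. For a monomial and $N<\delta^{-C}$, take $q=n^j$ for one of the given $n$, and enlarge $C$.
\end{proof}

\begin{Lem}\label{typeI}
For fixed $C$, the sum
$$
\sum_{d\leq X^{9/10}}\tau(d)^C\max_{a,\,I}\bigg|\sum_{x\in I,\ x\equiv a\,(d)}e(f(x))\bigg|
$$
is negligible.
\end{Lem}

\begin{proof}
Suppose that it exceeds $XL^{-A}$. By a dyadic decomposition and Cauchy's inequality, there is $D_0$ such that the maximum is at least $L^{-O(1)}X/D_0$ for $L^{-O(1)}D_0$ moduli $d\sim D_0$. For these, Lemma \ref{weyl}(i) gives $\|q\alpha d^k\|\leq L^{O(1)}(D_0/X)^k$ with $q\leq L^{O(1)}$. Fix $q$ by the pigeonhole principle. The monomial case of Lemma \ref{weyl}(ii) now gives $\alpha\in\M(L^{O(1)})$.
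\end{proof}

Let $\cD$ be the set of positive integers $d$ which, for every $N\in[X^{1/3}/6,\,2X^{1/2}]$, have a factorization
\begin{equation}\label{fact}
d=d_1d_2,\qquad d_1\leq NX^{-\varepsilon},\qquad d_1d_2^2\leq X^{1-\varepsilon}/N.
\end{equation}
All $d\leq X^{1/4}$ lie in $\cD$, and all $d\in\cD$ satisfy $d\leq X^{1/2-\varepsilon}$.

\begin{Lem}\label{typeII}
Fix $C$. Let $u_n,v_n$ vanish for $n\leq X^{1/3}/3$ and be at most $(L\tau(n))^C$ in modulus. Then
$$
\sum_{d\in\cD}\tau(d)^C\max_{(a,d)=1}\bigg|\sum_{mn\in I,\ mn\equiv a\,(d)}u_mv_ne(f(mn))\bigg|
$$
is negligible.
\end{Lem}

\begin{proof}
Restrict to $m\sim M$ and $n\sim N$, where $MN\asymp X$ and, by symmetry, $N\leq M$. For each $d$ choose a factorization \eqref{fact} and a class $a_d$ attaining the maximum. Restrict further to $d_i\sim D_i$, so that $D_1\leq NX^{-\varepsilon}$ and $D_1D_2^2\ll MX^{-\varepsilon}$. Suppose that the resulting sum $\Sigma$ exceeds $XL^{-A}$.

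Replace the absolute values by coefficients of modulus $1$, and apply Cauchy's inequality in $d_1$ and $m$. This gives
$$
\Sigma^2\ll L^{O(1)}D_1M\sum_{t}\varrho(t)|S(t)|,\qquad S(t)=\sum_me\big(f(mn)-f(mn')\big).
$$
Here $t=(d_1,d_2,d_2',n,n')$, and $\varrho(t)$ is a fixed power of the product of the divisor functions of its entries. The variable $m$ runs over a subinterval of $(M,2M]$, subject to
$$
mn\equiv a_{d_1d_2}\pmod{d_1d_2},\qquad mn'\equiv a_{d_1d_2'}\pmod{d_1d_2'}.
$$
Put $r=(d_2,d_2')$, and keep only the tuples for which these congruences are compatible. Then $m$ lies in one class modulo $Q=d_1d_2d_2'/r$, and for given moduli each of $n,n'$ determines the other modulo $d_1r$. The number of tuples with a given $r$ is therefore
\begin{equation}\label{count}
\ll(D_2N)^2\big(r^{-3}+r^{-2}X^{-\varepsilon}\big).
\end{equation}
The usual moment bounds for $\tau$, together with $\tau(n)^c\tau(n')^c\leq\tau(n)^{2c}+\tau(n')^{2c}$, give $\sum_tr\varrho(t)^2\ll(D_2N)^2L^{O(1)}$.

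Write $|S(t)|=\varsigma(t)\,rM/(D_1D_2^2)$, so that $\varsigma(t)\ll1$. A second application of Cauchy's inequality yields
$$
\sum_tr\varsigma(t)^2\geq(D_2N)^2L^{-O(1)}.
$$
By \eqref{count}, there is a single $r\leq L^{O(1)}$ for which $(D_2N)^2L^{-O(1)}$ tuples have $\varsigma(t)\geq L^{-O(1)}$. For these, Lemma \ref{weyl}(i) gives
$$
\|q\alpha(n^k-n'^k)Q^k\|\leq\eta:=L^{O(1)}(D_1D_2^2/M)^k\ll X^{-\varepsilon},
$$
and we may again fix $q\leq L^{O(1)}$.

With $d_1,d_2,d_2',n$ given, we have $n'=n_0+jd_1$, where $j$ lies in an interval of length $\asymp N/D_1\geq X^\varepsilon$. For a proportion $L^{-O(1)}$ of these quadruples, the last inequality holds for a proportion $L^{-O(1)}$ of the $j$. Lemma \ref{weyl}(ii) then gives
$$
\big\|q'\alpha\,d_1^{2k}(d_2/r)^k(d_2'/r)^k\big\|\leq L^{O(1)}\eta(D_1/N)^k
$$
with $q'\leq L^{O(1)}$, for a proportion $L^{-O(1)}$ of the triples $(d_1,d_2/r,d_2'/r)$. Apply the monomial case to these three variables in turn, fixing the multiplier before each step. We obtain $q''\leq L^{O(1)}$ with
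$$
\|q''\alpha\|\leq L^{O(1)}\eta(D_1/N)^kD_1^{-2k}D_2^{-2k}\leq L^{O(1)}X^{-k}.
$$
Hence $\alpha\in\M(L^{O(1)})$.
\end{proof}

For Chen's switching argument we need a second sequence. Put $\kappa(p)=1$ for $p<y$ and $\kappa(p)=2$ for $p\geq y$. For $X<n\leq3X$ let
$$
b(n)=\sum_{\substack{n=p_1p_2p_3\\ z_1\leq p_1\leq p_2,\ y\leq p_2,\ p_1p_2^2\leq3X}}\frac{\kappa(p_1)\log p_3}{\log(X/(p_1p_2))}.
$$
Each term is at least $\kappa(p_1)$. In each term $X^{1/3}\leq p_1p_2\leq(3X)^{2/3}$, and so $p_3>X^{1/3}/3$.

\begin{Lem}\label{twist}
For $g\in\{\vartheta,b\}$ and fixed $C$, the sum
$$
\sum_{d\in\cD}\tau(d)^C\max_{(a,d)=1}\bigg|\sum_{x\in I,\ x\equiv a\,(d)}g(x)e(f(x))\bigg|
$$
is negligible.
\end{Lem}

\begin{proof}
For $b$, apply Lemma \ref{typeII} with the variables $p_1p_2$ and $p_3$. For $\vartheta$, pass to the von Mangoldt function at a cost $O(X^{2/3})$, and use Vaughan's identity with both parameters equal to $X^{1/3}$. This produces convolutions covered by Lemma \ref{typeII}, and convolutions of $1$ or $\log$ with coefficients supported on $m\leq X^{1/3}$. In the latter $x$ runs over a class modulo $dm\leq X^{5/6}$, so Lemma \ref{typeI} and partial summation apply.
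\end{proof}

Let $\lambda^\pm_\Delta$ be Rosser's weights of level $\Delta$. For $d=p_1\cdots p_r$ with $p_1>\dots>p_r$, the weight $\lambda^+_\Delta(d)$ equals $\mu(d)$ if $p_1\cdots p_{j-1}p_j^3<\Delta$ for all odd $j\leq r$. It vanishes for all other $d$. The weight $\lambda_\Delta^-$ is defined in the same way with even $j$. The factorization below is Iwaniec's \cite{Iw2}.

\begin{Lem}\label{rosser}
Let $p$ be $1$ or a prime below $y$. Suppose that $\lambda^+_{D/p}(d)\neq0$, or that $p=1$, $\lambda^-_D(d)\neq0$ and all prime factors of $d$ are below $z_1$. Then $d_0pd\in\cD$ for every $d_0\leq X^\varepsilon$.
\end{Lem}

\begin{proof}
In either case $p_1\cdots p_{j-1}p_j^2\leq D/p$ for all $j$. Given $N$, put $\Delta_1=NX^{-4\varepsilon}/p$ and $\Delta_2=X^{1/2+\varepsilon}/N$. Both are at least $1$, and their product is $D/p$. If $p_1\cdots p_{j-1}=c_1c_2$ with $c_i\leq\Delta_i$, then $c_1p_j\leq\Delta_1$ or $c_2p_j\leq\Delta_2$. By induction $d=c_1c_2$ with $c_i\leq\Delta_i$. Now $d_1=d_0pc_1$ and $d_2=c_2$ satisfy \eqref{fact}.
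\end{proof}

\section{The Major Arcs}

Let $\cH$ be a fixed finite set of integers containing $0$. We assume that it is admissible, that is, it occupies $\omega(p)<p$ classes modulo each prime $p$. Put $P(z)=\prod_{p<z}p$ and
\begin{gather*}
U_q=\{a\bmod q:\ (a+h,q)=1\text{ for all }h\in\cH\},\\
V=\prod_{p<z}\Big(1-\frac{\omega(p)}p\Big),\qquad V_0=\prod_{p<z}\Big(1-\frac1p\Big).
\end{gather*}
Let $\rho_\cH$ be the indicator of the $x$ for which $\prod_{h\in\cH}(x+h)$ is coprime to $P(z)$.

A real function $F$ on the integers $x\sim X$ is \emph{regular of type $\cH$ with mean $c$} if it has the following three properties, for intervals $I\subset(X,2X]$. Both $F$ and $c$ depend on $X$.
\begin{enumerate}
\item[(R0)] $F\ll L^{O(1)}$.
\item[(R1)] The sum $\sum_{x\in I}F(x)e(f(x))$ is negligible.
\item[(R2)] For fixed $A,B$, all $q\leq L^B$ and all $a$,
$$
\sum_{x\in I,\ x\equiv a\,(q)}F(x)=c|I|\frac{\1_{U_q}(a)}{|U_q|}+O(XL^{-A}).
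$$
\end{enumerate}

We use two standard results. The first is the fundamental lemma \cite[Theorem 19.1]{Ko}. It supplies upper and lower sieve weights $\xi_d^\pm$, bounded by $1$ and supported on the divisors $d\leq z^u$ of $P(z)$, such that
\begin{equation}\label{FL}
\sum_d\xi_d^\pm\delta(d)=\big(1+O(u^{-u/2})\big)\prod_{p<z}(1-\delta(p))
\end{equation}
for multiplicative densities $\delta$ of bounded sieve dimension. We take $u=\varepsilon\log L$. Then $z^u=X^\varepsilon$, and $u^{-u/2}\ll L^{-A}$ for every $A$.

The second is that, for $g\in\{\vartheta,b\}$ and fixed $A,C$,
\begin{equation}\label{BV}
\sum_{d\leq X^{1/2-\varepsilon}}\tau(d)^C\max_{(a,d)=1}\max_{I\subset(X,3X]}\bigg|\sum_{x\in I,\ x\equiv a\,(d)}g(x)-\frac{c_g|I|}{\phi(d)}\bigg|\ll XL^{-A}.
\end{equation}
Here $c_\vartheta=1$ and $c_b=\sum\kappa(p_1)/(p_1p_2\log(X/(p_1p_2)))$, summed over the pairs in the definition of $b$. For $\vartheta$ this is the Bombieri--Vinogradov theorem. For $b$ it is the mean value theorem of Pan and Ding \cite[Chapter 8]{PP}, since the pairs with $(p_1p_2,d)>1$ contribute $O(XL^{O(1)}/z_1)$ to the main terms. The factor $\tau(d)^C$ is inserted by Cauchy's inequality.

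\begin{Lem}\label{regular}
Let
$$
\sigma(x)=\sum_{d\leq D}\ \sum_{a\bmod d}\lambda(d,a)\1_{x\equiv a\,(d)},
$$
where $\lambda(d,a)\ll\tau(d)^{O(1)}$, and $\lambda(d,a)=0$ unless $d$ is squarefree, coprime to $P(z)$, and divides $\prod_{h\in\cH}(a+h)$.

{\rm(i)} The function $\rho_\cH\sigma$ is regular of type $\cH$ with mean $V\sum\lambda(d,a)/d$.

{\rm(ii)} Let $(g,h_0)$ be $(\vartheta,0)$ or $(b,2)$, with $h_0\in\cH$. Suppose that $\lambda(d,a)\neq0$ implies $(a+h_0,d)=1$ and $d_0d\in\cD$ for all $d_0\leq X^\varepsilon$. Then $g(x+h_0)\rho_\cH(x)\sigma(x)$ is regular of type $\cH$ with mean $c_g(V/V_0)\sum\lambda(d,a)/\phi(d)$.
\end{Lem}

\begin{proof}
We have $\sigma(x)\ll\prod_h\tau(x+h)^{O(1)}$. If $\rho_\cH(x)=1$, then each $x+h$ has $O(\log L)$ prime factors. This gives (R0).

For (R1) we replace the sifted indicator by sieve weights at the cost of an $\ell^1$ error, as in Li and Pan \cite[Section 2]{LP}. Let $\rho^+(x)$ be the sum of $\xi_{d_0}^+$ over $d_0\mid\prod_h(x+h)$. Then $\rho^+\geq\rho_\cH$, and $\sum_{x\sim X}(\rho^+-\rho_\cH)\ll XL^{-A}$ for every $A$, by \eqref{FL}. By Cauchy's inequality and the moment bounds for $\tau$, the same estimate holds with the extra weight $L^{O(1)}\prod_h\tau(x+h)^{O(1)}$. So we may replace $\rho_\cH$ by $\rho^+$. Expanding, we obtain $\tau(d_0d)^{O(1)}$ classes to each modulus $d_0d$. In case (i), apply Lemma \ref{typeI}. In case (ii), apply Lemma \ref{twist}, noting that $g(x+h_0)=0$ when $(x+h_0,d_0)>1$.

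Consider (R2) in case (ii), for a class $a'$ modulo $q$. If $a'\notin U_q$, the sum vanishes because $q<z$. Otherwise, for each $(d,a)$, apply \eqref{FL} to the nonnegative sequence $g(x+h_0)$ with $x\in I$, $x\equiv a'\pmod q$ and $x\equiv a\pmod d$. The density is $\delta(p)=(\omega(p)-1)/(p-1)$ for $p\nmid q$, and $\delta(p)=0$ for $p\mid q$. Up to a factor $1+O(L^{-A})$, the main term is
$$
\frac{c_g|I|}{\phi(q)\phi(d)}\prod_{p<z,\ p\nmid q}\frac{p-\omega(p)}{p-1}=\frac{c_g|I|}{|U_q|\,\phi(d)}\cdot\frac V{V_0}.
$$
The remainders have moduli $qd_0d\leq X^{1/2-\varepsilon}$, so \eqref{BV} bounds their total. Case (i) is the same, with $\delta(p)=\omega(p)/p$ for $p\nmid q$ and a remainder $O(1)$ for each class.
\end{proof}

\begin{Lem}\label{chen}
If $\varepsilon$ is small enough, there is a regular function $F$ of type $\{0,2\}$, with mean $c\gg1/L$, such that $F\leq\vartheta\1_\cC$.
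\end{Lem}

\begin{proof}
We use Chen's weights. Let $\rho=\rho_{\{0,2\}}$. Write $\sigma^\pm(n;\Delta,v)$ for the sum of $\lambda^\pm_\Delta(d)$ over those $d\mid n$ whose prime factors all lie in $[z,v)$. Put
\begin{align*}
F_1(x)&=\vartheta(x)\rho(x)\,\sigma^-(x+2;D,z_1),\\
F_2(x)&=\vartheta(x)\rho(x)\sum_{z_1\leq p<y,\ p\mid x+2}\sigma^+(x+2;D/p,z_1),\\
F_3(x)&=\log(2X)\,b(x+2)\rho(x)\,\sigma^+(x;D,y).
\end{align*}
These are regular by Lemmas \ref{rosser} and \ref{regular}. Let $F=F_1-\frac12F_2-\frac12F_3$, except that $F(x)=0$ when $p^2\mid x+2$ for some $p\geq z_1$. The exception affects $O(X/z_1)$ values, so $F$ is regular.

For the other $x$, the sieve inequalities give
$$
F(x)\leq\vartheta(x)\1_{(x+2,P(z_1))=1}\Big(1-\frac12\sum_{z_1\leq p<y,\ p\mid x+2}1-\frac12b(x+2)\Big).
$$
The bracket is at most $1$. Suppose that $x+2$ has at least three prime factors, none below $z_1$. If two of them are below $y$, the bracket is at most $0$. Otherwise $x+2=p_1p_2p_3$ with $p_1<p_2<p_3$ and $p_2\geq y$, because $z_1y^3>3X$. Then $b(x+2)\geq\kappa(p_1)$, and the bracket is again at most $0$. Thus $F\leq\vartheta\1_\cC$.

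It remains to estimate the means $c_i$ of the $F_i$. By \cite{Iw1,Iw2}, the sum of $\lambda_\Delta^\pm(d)/\phi(d)$ over $d$ composed of primes in $[z,v)$ is at most (for $+$) or at least (for $-$)
$$
\Big(f^\pm\Big(\frac{\log\Delta}{\log v}\Big)+o(1)\Big)\prod_{z\leq p<v}\Big(1-\frac1{p-1}\Big).
$$
Here $f^+(t)=2e^{\gamma_0}/t$ on $[1,3]$ and $f^-(t)=2e^{\gamma_0}\log(t-1)/t$ on $[2,4]$, where $\gamma_0$ is Euler's constant. Put $E=\frac12e^{\gamma_0}\prod_{2<p<z_1}(1-\frac1{p-1})\asymp1/L$. By Mertens' theorem we have, up to errors $O(\varepsilon)+o(1)$ with an absolute constant in the $O$-term,
\begin{gather*}
\frac{c_1}E\geq\log3,\qquad \frac{c_2}E\leq\int_{1/8}^{1/3}\frac{dt}{t(1-2t)}=\log6,\\
\frac{c_3}E\leq\int_{1/8}^{1/3}\int_{1/3}^{(1-t)/2}\frac{dt'\,dt}{tt'(1-t-t')}=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt=0.363\ldots.
\end{gather*}
These are the constants of \cite[Chapter 10]{Na}. Since $\log3-\frac12\log6-0.182>0.02$, the lemma follows.
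\end{proof}

\begin{Lem}\label{maynard}
Let $\ell$ be a sufficiently large integer, let $W$ be a fixed positive multiple of all primes up to $\ell$, and put $H=\ell W$. There are nonnegative regular functions $F_1,\dots,F_\ell$, supported on primes, with the following properties. Their types are $\ell$-element subsets of $W\Z$, and their means $c_i$ are at least $L^{-O(1)}$. For $(a,W)=1$ and large $X$,
$$
\sum_{\substack{x\sim X,\ x\equiv a\,(W)\\ x\notin\cB(m,H)}}\ \sum_{i=1}^\ell F_i(x)\leq\frac{50m}{\log\ell}\cdot\frac{X}{\phi(W)}\sum_{i=1}^\ell c_i.
$$
\end{Lem}

\begin{proof}
By \cite[Proposition 4.3]{May} and smoothing, there is a smooth $\Psi\geq0$, compactly supported in the open simplex $\{t_j>0,\ \sum t_j<1\}\subset\R^\ell$, such that
$$
I_0=\int\Psi^2>0,\qquad J_i=\int\Big(\int\Psi\,dt_i\Big)^2\prod_{j\neq i}dt_j>0,\qquad\sum_iJ_i\geq\tfrac12I_0\log\ell.
$$
Let $\Phi$ be a smooth compactly supported function which equals $\int_{t'\geq t}\Psi(t')\,dt'$ on $[0,\infty)^\ell$. Put $R=X^{1/20}$, $h_j=(j-1)W$, $\cH=\{h_1,\dots,h_\ell\}$, and
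$$
\varpi(n)=\rho_\cH(n)\bigg(\sum_{d_j\mid n+h_j}\mu(d_1)\cdots\mu(d_\ell)\,\Phi\Big(\frac{\log d_1}{\log R},\dots,\frac{\log d_\ell}{\log R}\Big)\bigg)^2.
$$
Let $F_i(x)=\vartheta(x)\varpi(x-h_i)$.

Expand the square. Only integers $d_j,d_j'$ coprime to $P(z)$ occur, so the $[d_j,d_j']$ are pairwise coprime. Their product is at most $X^{1/10}$, and in $F_i$ we have $d_i=d_i'=1$. By Lemma \ref{regular}, $\varpi$ is regular of type $\cH$ and $F_i$ is regular of type $\cH-h_i$. We claim that their means are
\begin{equation}\label{means}
c_0=\frac{(I_0+o(1))V}{(V_0\log R)^{\ell}},\qquad c_i=\frac{(J_i+o(1))V\log R}{(V_0\log R)^{\ell}}.
\end{equation}

We follow the Fourier method of \cite{Po}. Write $e^{\sum t_j}\Phi(t)=\int\Theta(\eta)e^{-i\eta\cdot t}\,d\eta$, where $\Theta$ decays rapidly. Put $s_j=(1+i\eta_j)/\log R$, and define $s_j'$ from $\eta_j'$ likewise. The formula in Lemma \ref{regular}(i) becomes
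$$
\frac{c_0}V=\iint\Theta(\eta)\Theta(\eta')\prod_{p\geq z}\Big(1-\frac1p\sum_j\big(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\big)\Big)\,d\eta\,d\eta'.
$$
The Euler product is $(1+o(1))\prod_jZ(s_j+s_j')/(Z(s_j)Z(s_j'))$, where
$$
Z(s)=\prod_{p\geq z}(1-p^{-1-s})^{-1}=\zeta(1+s)\prod_{p<z}(1-p^{-1-s}).
$$
At all these points $|Z|^{\pm1}\leq Z(1/\log R)\ll\log L$. The region $|\eta|+|\eta'|>(\log L)^{1/2}$ therefore contributes $O((\log L)^{-A})$ for every $A$, which is acceptable because $V_0\log R\asymp\log L$. In the remaining region $|s|\log z\to0$, so $Z(s)=(1+o(1))V_0/s$. Finally,
$$
\iint\Theta(\eta)\Theta(\eta')\prod_j\frac{(1+i\eta_j)(1+i\eta_j')}{2+i\eta_j+i\eta_j'}\,d\eta\,d\eta'=\int_{[0,\infty)^\ell}(\partial_1\cdots\partial_\ell\Phi)^2=I_0.
$$
This proves the formula for $c_0$. For $c_i$, repeat the computation with $\Phi|_{t_i=0}$ in $\ell-1$ variables and with $1/(p-1)$ in place of $1/p$.

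Among the primes in $n+\cH$, all but the last $m-1$ belong to $\cB(m,H)$. Since $W\mid h_i$, the sum in the lemma is at most
$$
(m-1)\log(2X)\sum_{\substack{X-H<n\leq2X\\ n\equiv a\,(W)}}\varpi(n)=(m-1+o(1))\frac{Lc_0X}{\phi(W)}.
$$
By \eqref{means}, $\sum_{i\geq1}c_i\geq(\frac1{40}\log\ell+o(1))Lc_0$, and the result follows.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

Fix $s\geq s_0(k)$, and note that $s\geq3k-1\geq5k/2$. For a finitely supported function $\nu$ on $\Z$, write $\widehat\nu(\alpha)=\sum_x\nu(x)e(\alpha x^k)$.

\begin{Lem}\label{local}
Let $p$ be a prime. If $n\equiv s\pmod{K(k)}$, then $n=x_1^k+\dots+x_s^k$ with all $x_i\in\Z_p^\times$. If \eqref{cong} holds, we may also require that all $x_i+2\in\Z_p^\times$.
\end{Lem}

\begin{proof}
For $p=2$ the $k$th powers of units form the set $1+2^{\gamma(2)}\Z_2$, and both claims follow.

Let $p$ be odd, $p^\theta\,\|\,k$ and $d=(k,p-1)$. The $k$th powers of the units congruent modulo $p$ to a $(p-1)$th root of unity $\zeta$ fill the class of $\zeta^k$ modulo $p^{\theta+1}$. Let $h$ be the number of values $\zeta^k$ with $\zeta\not\equiv-2\pmod p$. Then $h=(p-1)/d$ if $d\geq2$, and $h=p-2$ if $d=1$.

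If $h=1$, then $(p-1)\mid k$ or $p=3$, and \eqref{cong} is exactly the condition required. Suppose that $h\geq2$. The $h$ values are incongruent modulo $p$, so by the Cauchy--Davenport--Chowla theorem their $s$-fold sums occupy at least $\min\{p^{\theta+1},s(h-1)+1\}$ classes modulo $p^{\theta+1}$. Both formulas for $h$ give $p\leq\frac52d(h-1)$. Hence $p^{\theta+1}\leq\frac52k(h-1)\leq s(h-1)$, and every class occurs.

This proves the second claim. It also proves the first, except when $p=3$ and $k$ is odd. In that case both values $\pm1$ are available, and $s+1\geq3k\geq3^{\theta+1}$.
\end{proof}

\begin{Lem}\label{mean}
There are $\theta_6,\dots,\theta_s\in(0,1]$ with the following property. Put $X_i=X$ for $i\leq5$ and $X_i=X^{\theta_i}/(2s)$ for $i\geq6$. If $\nu_i$ is supported on $x\sim X_i$ and $\nu_i\ll L^{O(1)}/X_i$, then
$$
\int_0^1\prod_{i=2}^s|\widehat{\nu_i}(\alpha)|\,d\alpha\ll L^{O(1)}X^{-k}.
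$$
\end{Lem}

\begin{proof}
If $s\geq2^k+1$, take all $\theta_i=1$. Hua's lemma in the form \cite[Theorem 4]{Hua65} states that
$$
\int_0^1\Big|\sum_{1\leq x\leq2X}e(\alpha x^k)\Big|^{2^k}d\alpha\ll X^{2^k-k}L^{O(1)}.
$$
Since even moments count solutions of an equation, the claim follows from H\"older's inequality.

Otherwise $k\geq6$, and we use diminishing ranges. Put $t=\lceil(2k-1)\log k\rceil$ and $v=\lceil k/2\rceil$, so that $2t+2v\leq s-1$ and $(1-1/k)^t\leq k^{-2}$. Take two of the $\theta_i$ equal to $(1-1/k)^{j-1}$ for each $2\leq j\leq t$, and the others equal to $1$. Let
$$
P_j=X^{(1-1/k)^{j-1}},\qquad f_j(\alpha)=\sum_{P_j/(2s)<x\leq2P_j}e(\alpha x^k),\qquad\Pi=P_1\cdots P_t.
$$
Then $\Pi\geq X^{k-1/k}$. By Cauchy's inequality and counting solutions, it suffices to show that
\begin{equation}\label{dim}
\int_0^1|f_1|^{2v}|f_1\cdots f_t|^2\,d\alpha\ll X^{2v-k}\Pi^2.
\end{equation}

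In the equation $\sum_jx_j^k=\sum_jy_j^k$, once all $x_j$ and $y_1,\dots,y_{i-1}$ are fixed, $y_i^k$ lies in an interval of length $O(P_i^{k-1})$. This leaves $O(1)$ choices for $y_i$, so $\int_0^1|f_1\cdots f_t|^2\ll\Pi$.

Let $\mathfrak N$ be the set of $\alpha$ with $\|q\alpha\|\leq X^{1-k}$ for some $1\leq q\leq X$. Outside $\mathfrak N$ we have $f_1\ll X^{1-1/(k(k-1))+o(1)}$, a consequence of Vinogradov's mean value theorem (see \cite{Bo,KW17}). As $2v/(k(k-1))>1/k$, these $\alpha$ contribute an acceptable amount to \eqref{dim}. On $\mathfrak N$ we bound $f_2,\dots,f_t$ trivially and use the standard estimate $\int_{\mathfrak N}|f_1|^u\ll X^{u-k}$, valid for $u\geq\max\{5,k+2\}$, with $u=2v+2$. This estimate follows from \cite[Theorem 4.1 and Lemmas 4.3--4.5]{Va}.
\end{proof}

Let $\ell\geq2$, let $w$ be a constant that is large in terms of $k$ and $\ell$, and put $W=2\prod_{p\leq w}p$. Suppose that $F$ is regular of type $\cH$ with $|\cH|\leq\ell$ and mean $c\geq L^{-O(1)}$, and let $a\in U_W$. The \emph{normalization of $F$ in the class $a$} is
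$$
\nu(x)=\frac{|U_W|}{cX}F(x)\1_{x\equiv a\,(W)}\qquad(x\sim X).
$$
A \emph{model weight of class $a$} is a convex combination of boundedly many such normalizations of nonnegative functions. Put
$$
\upsilon(\beta)=\frac1X\int_X^{2X}e(\beta t^k)\,dt\ll(1+X^k|\beta|)^{-1}.
$$

\begin{Lem}\label{transform}
Let $\nu$ be a normalization or a model weight, of class $a$. For each $A$ there is $B$ such that $\widehat\nu\ll L^{-A}$ outside $\M(L^B)$. For all fixed $A,B$, and for $q\leq L^B$ and $|\beta|\leq L^BX^{-k}$,
\begin{equation}\label{major}
\widehat\nu(h/q+\beta)=G(h/q)\upsilon(\beta)+O(L^{-A}).
\end{equation}
For a normalization, $G$ depends only on $k,W,a$ and $\cH$. We have $G(h/(kW))=e(ha^k/(kW))$ for all $h$. If $(h,q)=1$ and $q'$ is the largest divisor of $q$ coprime to $W$, then $|G(h/q)|\leq q'^{-9/20}$, and $G(h/q)=0$ unless $q'$ is squarefree and $q\mid kWq'$.
\end{Lem}

\begin{proof}
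It suffices to treat a normalization. The first assertion follows from (R1), on detecting the class of $a$ by linear phases. Property (R2) and partial summation give \eqref{major}, where $G(h/q)$ is the average of $e(hx^k/q)$ over the $x\in U_{[q,W]}$ with $x\equiv a\pmod W$. This average factors over the primes.

If $p^j\,\|\,W$ and $x$ is uniform in $a+p^j\Z_p$, then $x^k$ is uniform in $a^k+kp^j\Z_p$; for $p=2$ this uses $4\mid W$. If $p>w$, then $p\nmid k$, and $x$ is uniform on a union of unit classes modulo $p$. The factor at $p$ therefore vanishes when $p^2\mid q$. When $p\,\|\,q$, the bound for Gauss sums shows that it is at most $(k\sqrt p+\ell)/(p-\ell)\leq p^{-9/20}$ in modulus.
\end{proof}

Define $X$ by $n=5(3X/2)^k$. Suppose that $a_1,\dots,a_s$ are coprime to $W$ and satisfy
\begin{equation}\label{classes}
a_1^k+\dots+a_s^k\equiv n\pmod{kW}.
\end{equation}
The left side modulo $kW$ depends only on the $a_i$ modulo $W$. For $i\geq6$ let $\chi_i\ll L^{O(1)}/X_i$ be a probability measure on the integers $x\sim X_i$ with $x\equiv a_i\pmod W$. Put
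$$
T(\nu_1,\dots,\nu_5)=\sum_{x_1^k+\dots+x_s^k=n}\nu_1(x_1)\cdots\nu_5(x_5)\chi_6(x_6)\cdots\chi_s(x_s).
$$

\begin{Lem}\label{counting}
There are $C_1,C_2>0$, depending only on $k$, with the following property. Let $\nu_1,\dots,\nu_5$ be model weights of classes $a_1,\dots,a_5$, and let $0\leq\psi\leq\nu_5$. Then, for large $n$,
\begin{align*}
T(\nu_1,\dots,\nu_5)&\geq C_1WX^{-k},\\
T(\nu_1,\dots,\nu_4,\psi)&\leq C_2\Big(\sum_x\psi(x)+w^{-1/5}\Big)WX^{-k}.
\end{align*}
\end{Lem}

\begin{proof}
Let $J$ be the probability density of $t_1^k+\dots+t_4^k$, where the $t_i$ are independent and uniform in $[X,2X]$. We shall show that
\begin{multline}\label{asymp}
T(\nu_1,\dots,\nu_4,\psi)=kW\sum_{x_5,\dots,x_s}\psi(x_5)\prod_{i\geq6}\chi_i(x_i)\,J(n-x_5^k-\dots-x_s^k)\\
+O_k(Ww^{-1/5}X^{-k}).
\end{multline}
The left side equals
$$
\int_0^1\widehat{\nu_1}\widehat{\nu_2}\widehat{\nu_3}\widehat{\nu_4}\,\widehat\psi\prod_{i\geq6}\widehat{\chi_i}\cdot e(-n\alpha)\,d\alpha.
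$$
By Lemmas \ref{mean} and \ref{transform}, the complement of $\M(L^B)$ contributes $o(X^{-k})$ if $B$ is large. On $\M(L^B)$ we insert \eqref{major} for $\nu_1,\dots,\nu_4$, with $A$ large in terms of $B$. The error is again $o(X^{-k})$.

The remaining arcs with $q'=1$ are centred at the $kW$ fractions $h/(kW)$. By \eqref{classes} the arithmetic phases cancel at each of them. After completing the integrals over $\beta$, at a cost $o(X^{-k})$, these arcs give the main term of \eqref{asymp}.

Now fix a squarefree $q'$, coprime to $W$, with $1<q'\leq L^B$. Thus $q'>w$. Put $Q=kWq'$. By orthogonality and $0\leq\psi\leq\nu_5$, for every $\beta$ we have
\begin{align*}
\sum_{h\bmod Q}|\widehat\psi(h/Q+\beta)|^2&\leq Q\sum_{x^k\equiv x'^k\,(Q)}\nu_5(x)\nu_5(x')=\sum_{h\bmod Q}|\widehat{\nu_5}(h/Q)|^2\\
&\leq kW\prod_{p\mid q'}(1+p^{1/10})+o(1)\leq2kWq'^{1/5}.
\end{align*}
By Cauchy's inequality, the arcs belonging to $q'$ contribute at most
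$$
q'^{-9/5}Q^{1/2}(2kWq'^{1/5})^{1/2}\int_\R|\upsilon(\beta)|^4\,d\beta\ll_kWq'^{-6/5}X^{-k}.
$$
Summing over $q'>w$ proves \eqref{asymp}.

The upper bound follows because $J\ll_kX^{-k}$. For the lower bound take $\psi=\nu_5$. We always have $x_6^k+\dots+x_s^k\leq X^k$. By (R2), the $x_5$ with $|x_5^k-(3X/2)^k|\leq X^k$ have $\nu_5$-mass $\gg_k1$. For them the argument of $J$, divided by $X^k$, is within $2$ of $4(3/2)^k$. It thus lies in a fixed compact subset of $(4,4\cdot2^k)$, so that $J\gg_kX^{-k}$. Since $w$ is large, the main term dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\ell=2$. Lemma \ref{local} and the Chinese remainder theorem give $a_i$ satisfying \eqref{classes} with $(a_i(a_i+2),W)=1$. By Lemma \ref{chen} at the scale $X_i$, together with (R2), there are $\gg X_iL^{-2}$ Chen primes $x\sim X_i$ with $x\equiv a_i\pmod W$. For $i\geq6$ let $\chi_i$ be the uniform measure on them.

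For $i\leq5$ let $\nu_i^-$ be the normalization in the class $a_i$ of the function in Lemma \ref{chen}. Let $\nu_i$ be that of $\rho_{\{0,2\}}$, which is regular by Lemma \ref{regular}(i). Both have the same $G$, so Lemma \ref{transform} gives
\begin{equation}\label{close}
\sup_\alpha\big|\widehat{\nu_i^-}(\alpha)-\widehat{\nu_i}(\alpha)\big|\ll L^{-A}
\end{equation}
for every $A$. The function $\chi_i=\max\{\nu_i^-,0\}$ is supported on $\cC$ and is $O(L^2/X)$.

Let $1\leq j\leq5$. All the $\nu_i$ and $\chi_i$ are nonnegative. So by \eqref{close} and Lemma \ref{mean},
\begin{align*}
T(\nu_1,\dots,\nu_{j-1},\chi_j,\dots,\chi_5)&\geq T(\nu_1,\dots,\nu_{j-1},\nu_j^-,\chi_{j+1},\dots,\chi_5)\\
&=T(\nu_1,\dots,\nu_j,\chi_{j+1},\dots,\chi_5)+o(X^{-k}).
\end{align*}
After five steps, Lemma \ref{counting} gives
$$
T(\chi_1,\dots,\chi_5)\geq(C_1W+o(1))X^{-k}>0.
$$
Hence \eqref{WG} has a solution in Chen primes.
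\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\ell$ large enough for Lemma \ref{maynard} and such that
$$
\frac{50m}{\log\ell}\leq\min\Big\{\frac12,\frac{C_1}{20C_2}\Big\}.
$$
Then choose $w$ large in terms of $k$ and $\ell$, with $w^{-1/5}\leq C_1/(20C_2)$. The number $H=\ell W$ depends only on $k$ and $m$. Write $\cB=\cB(m,H)$.

Lemma \ref{local} gives $a_i$ coprime to $W$ and satisfying \eqref{classes}. For the types occurring in Lemma \ref{maynard}, the set $U_W$ consists of all reduced classes. That lemma at the scale $X_i$, with (R0) and (R2), shows that $\cB$ has at least $X_iL^{-O(1)}$ elements $x\sim X_i$ with $x\equiv a_i\pmod W$. For $i\geq6$ let $\chi_i$ be the uniform measure on them.

For $i\leq5$ take the functions $F_j$ of Lemma \ref{maynard} at the scale $X$, and put
$$
\nu_i(x)=\frac{\phi(W)}{X\sum_jc_j}\,\1_{x\equiv a_i\,(W)}\sum_{j=1}^\ell F_j(x),\qquad\psi_i=\nu_i(1-\1_\cB).
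$$
Then $\nu_i$ is a model weight, $0\leq\psi_i\leq\nu_i$, and $\sum_x\psi_i(x)\leq C_1/(20C_2)$. By symmetry, Lemma \ref{counting} applies with $\psi_i$ in any of the five positions. Therefore
\begin{align*}
T(\nu_1\1_\cB,\dots,\nu_5\1_\cB)&\geq T(\nu_1,\dots,\nu_5)-\sum_{i=1}^5T(\nu_1,\dots,\nu_{i-1},\psi_i,\nu_{i+1},\dots,\nu_5)\\
&\geq\tfrac12C_1WX^{-k}>0.
\end{align*}
Hence \eqref{WG} has a solution with all $p_i\in\cB(m,H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BST} P.-Y. Bienvenu, X. Shao and J. Ter\"av\"ainen, \emph{A transference principle for systems of linear equations, and applications to almost twin primes}, Algebra Number Theory \textbf{17} (2023), 497--539.

\bibitem{Bo} J. Bourgain, \emph{On the Vinogradov mean value}, arXiv:1601.08173.

\bibitem{CL} Y. Cai and M. Lu, \emph{Additive problems involving primes of special type}, Acta Arith. \textbf{140} (2009), 189--204.

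\bibitem{Ch} J.-R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica \textbf{16} (1973), 157--176.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{GrT} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with two Chen primes}, preprint, 2025.

\bibitem{Hua38} L.-K. Hua, \emph{Some results in the additive prime-number theory}, Quart. J. Math. Oxford \textbf{9} (1938), 68--80.

\bibitem{Hua65} L.-K. Hua, \emph{Additive Theory of Prime Numbers}, Amer. Math. Soc., 1965.

\bibitem{Iw1} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.

\bibitem{Iw2} H. Iwaniec, \emph{A new form of the error term in the linear sieve}, Acta Arith. \textbf{37} (1980), 307--320.

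\bibitem{Ko} D. Koukoulopoulos, \emph{The Distribution of Prime Numbers}, Amer. Math. Soc., 2019.

\bibitem{KW16} A. V. Kumchev and T. D. Wooley, \emph{On the Waring--Goldbach problem for eighth and higher powers}, arXiv:1510.00982.

\bibitem{KW17} A. V. Kumchev and T. D. Wooley, \emph{On the Waring--Goldbach problem for seventh and higher powers}, arXiv:1602.08592.

\bibitem{LP} H. Li and H. Pan, \emph{Chen's primes and ternary Goldbach problem}, arXiv preprint, 2008.

\bibitem{Mat} K. Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory \textbf{129} (2009), 2214--2225.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Vinogradov's three primes theorem with almost twin primes}, Compos. Math. \textbf{153} (2017), 1220--1256.

\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem{Na} M. B. Nathanson, \emph{Additive Number Theory: The Classical Bases}, Springer, 1996.

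\bibitem{PP} C.-D. Pan and C.-B. Pan, \emph{Goldbach Conjecture}, Science Press, 1992.

\bibitem{Po} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

\bibitem{ST} X. Shao and J. Ter\"av\"ainen, \emph{The Bombieri--Vinogradov theorem for nilsequences}, Discrete Anal. 2021, Paper No. 21.

\bibitem{To} D. I. Tolev, \emph{Additive problems with prime numbers of special type}, Acta Arith. \textbf{96} (2000), 53--88.

\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

\end{thebibliography}
\end{document}
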